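\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.15in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T^d}
\newcommand{\E}{\mathcal E}
\newcommand{\D}{\mathcal D}
\newcommand{\M}{\mathcal M}
\newcommand{\one}{\mathbf 1}
\newcommand{\av}[1]{\langle #1\rangle_\ell}
\newcommand{\wto}{\rightharpoonup}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}

\title[From the phase-field equations to the Stefan problem]
{Global-in-time convergence of the phase-field equations to the two-phase Stefan problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

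\begin{abstract}
The phase-field equations model melting and freezing by replacing the moving
interface with a thin layer that carries surface energy. In 1989 Caginalp
derived the classical two-phase Stefan problem from them formally, by letting
the thickness of the layer and the surface tension tend to zero. Without
symmetry, this limit has been justified only as long as the Stefan problem has
a smooth solution. We prove it for all time, through all singularities and
changes of topology, in every dimension, for periodic data of arbitrary size
with no initial supercooling or superheating. The whole of Caginalp's scaling
regime is covered, and the temperature converges in the energy norm, uniformly
in time. The proof combines an inequality for the running minimum of the order
parameter along lines with a Pohozaev identity built on the Monge--Amp\`ere
equation.
\end{abstract}

\maketitle
\tableofcontents

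\section{Introduction to the problem}

\subsection{Problem formulation}
We consider the {\em phase-field equations} of Caginalp \cite{Ca86,Ca89} on the
torus $\T=\R^d/\mathbb Z^d$, $d\ge2$. The temperature $u(t,x)$ and the order
parameter $\phi(t,x)$ satisfy
\begin{subequations}\label{E:PF}
\begin{align}
\partial_t(u+\phi)&=\Delta u,\label{E:PFa}\\
\alpha\xi^2\phi_t&=\xi^2\Delta\phi-a^{-1}W'(\phi)+u,
\qquad W(\phi)=\tfrac14(1-\phi^2)^2 .\label{E:PFb}
\end{align}
\end{subequations}
The liquid occupies the region where $\phi\approx1$, the solid the region where
$\phi\approx-1$, and $e=u+\phi$ is the enthalpy. Smooth data give rise to a
unique global smooth solution; see \cite{Ca86,BCH}. Periodic solutions that are
even in each variable describe an insulated cube.

The constant $\alpha>0$ is fixed, while $\xi$ and $a$ are small. The thickness
of the transition layer and the surface tension are, respectively,
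\[
\varepsilon=\xi\sqrt a,\qquad \sigma=\xi/\sqrt a .
\]
Caginalp's regime for the classical Stefan problem is
\begin{equation}\label{E:regime}
a\to0,\qquad \sigma\to0 .
\end{equation}
We impose no further relation between the two parameters.

\subsection{The limiting problem}
In the two-phase Stefan problem, $u$ solves the heat equation in the liquid
$\{u>0\}$ and in the solid $\{u<0\}$. The interface advances into the solid with
speed $V$, where $2V=|\nabla u^+|-|\nabla u^-|$. Up to the value of the latent
heat, these are the equations studied in \cite{HNS}. Smooth interfaces can merge,
pinch off or disappear in finite time, so we use the weak formulation
\begin{equation}\label{E:stefan}
e_t=\Delta\beta(e),\qquad e(0)=e_0,\qquad \beta(e)=(e-1)^+-(-e-1)^+ .
\end{equation}
The temperature is $u=\beta(e)$ and the phase is $\chi=e-u\in[-1,1]$. Set
$J=\frac12\beta^2$, so that $J$ is convex and $J'=\beta$. For $e_0\in L^2(\T)$
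there is a unique solution with $e\in L^\infty_tL^2\cap C_tH^{-1}$ and
$u\in L^2_{\rm loc}([0,\infty);H^1)$. It is the $H^{-1}$ gradient flow of
$\int J(e)$, and \cite{Br}
\begin{equation}\label{E:stefanenergy}
\int J(e(t))+\int_0^t\|\nabla u\|^2=\int J(e_0)\qquad\text{for all }t\ge0 .
\end{equation}

\subsection{Notation}
We write $\|\cdot\|$ for the norm of $L^2(\T)$, $B_r(x)$ for a ball in $\R^d$,
$B'_r$ for a ball in a hyperplane, and $g_B$ for the mean of $g$ over $B$.
Functions and measures on $\T$ are identified with their periodic extensions.
Fix a radial $\rho_0\in C_c^\infty(B_2)$ that is positive on $\overline B_1$ and
has $\int\rho_0^2=1$. For a function or a measure $g$ we set
\[
\rho_\ell(x)=\ell^{-d}\rho_0(x/\ell)^2,\qquad \av g=\rho_\ell*g .
\]
We work with sequences of solutions indexed by $j$, and omit $j$ from $\xi$,
$a$, $\varepsilon$ and $\sigma$.

\subsection{Energy and dissipation}
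The densities of surface energy, total energy and dissipation are
\[
X=\frac{\xi^2}2|\nabla\phi|^2+\frac{W(\phi)}a,\qquad
\E=\frac12u^2+X,\qquad \D=|\nabla u|^2+\alpha\xi^2\phi_t^2 .
\]
Multiplying \eqref{E:PFa} by $u$ and \eqref{E:PFb} by $\phi_t$ gives
\begin{equation}\label{E:local}
\partial_t\E+\D=\dv\big(u\nabla u+\xi^2\phi_t\nabla\phi\big),
\qquad \xi^2|\phi_t||\nabla\phi|\le(2X\D/\alpha)^{1/2}.
\end{equation}
Thus $E=\int\E$ and $D=\int\D$ satisfy $E(t)+\int_0^tD=E(0)$.

\subsection{The sign condition on the initial data}
\begin{definition}\label{D:prepared}
A sequence of initial data is {\em well prepared} if
\[
u_j(0)\to u_0\ \text{ in }L^2,\qquad \phi_j(0)\wto\chi_0\ \text{ in }L^2,\qquad
\int X_j(0)\to0,
\]
and $\chi_0=\operatorname{sign}u_0$ almost everywhere on $\{u_0\ne0\}$. We then
set $e_0=u_0+\chi_0$.
\end{definition}
The last condition says that the liquid is not supercooled and the solid is not
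superheated. It is the counterpart of the sign assumption in \cite{HNS}, and it
gives $u_0=\beta(e_0)$. A layer of width $\varepsilon$ around a smooth surface
has $\int X=O(\sigma)$. By a diagonal argument, every $e_0\in L^2(\T)$ therefore
comes from well-prepared data.

\section{Main results}

\begin{theorem}[Global convergence]\label{T:main}
Let $d\ge2$ and $\alpha>0$. Let $(u_j,\phi_j)$ be smooth solutions of
\eqref{E:PF} with well-prepared data and with parameters satisfying
\eqref{E:regime}. Let $(u,\chi)$ be the weak solution of the Stefan problem
\eqref{E:stefan}. Then, as $j\to\infty$,
\begin{align}
\sup_{t\ge0}\Big(\|u_j(t)-u(t)\|+\int X_j(t)\Big)&\to0,\label{E:conv1}\\
\int_0^\infty\Big(\|\nabla(u_j-u)\|^2+\alpha\xi^2\|\partial_t\phi_j\|^2\Big)dt&\to0 .
\label{E:conv2}
\end{align}
For every $t\ge0$, $\phi_j(t)\to\chi(t)$ weakly in $L^2(\T)$, and strongly in
$L^2$ of the set $\{|\chi(t)|=1\}$.
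\end{theorem}

\begin{remark}
There is no assumption of smallness, symmetry, smoothness of the interface or
non-degeneracy of the heat flux. The sign condition cannot be dropped. Indeed,
\eqref{E:PF} has constant solutions with $u=-\frac12$ and $\phi\to1$, while the
Stefan solution with $e_0=\frac12$ has $u=0$.
\end{remark}

If $a\to0$ with $\sigma$ fixed, the limit of \eqref{E:PF} is the Stefan problem
with surface tension and kinetic undercooling. There the condition $u=0$ on the
interface is replaced by $u=\frac{\sqrt2}3\sigma(H+\alpha V)$, where $H$ is the
mean curvature of the liquid region; see \cite{CC} for smooth solutions. Limits
of \eqref{E:PF} provide a notion of global solution for that problem. Our second
result is the vanishing surface tension limit in this class.

\begin{corollary}[Vanishing surface tension]\label{C:main}
Let $u_0\in L^2(\T)$, $|\chi_0|=1$ and $u_0\chi_0\ge0$. For each $\sigma>0$, let
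$u^\sigma$ be any weak limit in $L^2_{\rm loc}([0,\infty)\times\T)$ of
temperatures solving \eqref{E:PF} with $\xi=\sigma\sqrt a$ and $a\to0$. Assume
that their data converge to $(u_0,\chi_0)$ in $L^2$ and satisfy
$\int X(0)\le C_0\sigma$, with $C_0$ independent of $\sigma$. Then
\[
\|u^\sigma-u\|_{L^\infty(0,\infty;L^2)}+\|\nabla(u^\sigma-u)\|_{L^2(0,\infty;L^2)}\to0
\qquad\text{as }\sigma\to0 .
\]
\end{corollary}

\subsection{A brief history of prior results}
For the classical two-phase problem, Had\v zi\'c, Navarro and Shkoller
\cite{HNS} proved local well-posedness in Sobolev spaces and global stability for
small temperatures. They list the vanishing surface tension limit among the
problems to be studied next. For one phase, Had\v zi\'c and Shkoller \cite{HS}
proved that limit for a short time and for smooth data. They also point out the
obstacle to a global result: the known bounds on weak solutions with surface
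tension, such as those of Luckhaus \cite{Lu}, do not exclude mushy regions in the
limit.

The regime \eqref{E:regime} was identified by formal asymptotics in \cite{Ca89}.
The result closest to Theorem~\ref{T:main} is that of Caginalp and Chen
\cite{CC}. They justify the sharp-interface limits of the phase-field equations,
for suitably prepared data, on a time interval where the limiting problem has a
smooth solution. Global results with $\sigma>0$ fixed are due to Stoth \cite{St}
under symmetry, to Soner \cite{So} for a variant of \eqref{E:PF}, and to
Plotnikov and Starovoitov \cite{PS} and Sch\"atzle \cite{Sc} for the
quasistationary equations. These rest on the bound for the area of the interface
given by the energy, which degenerates like $1/\sigma$.

Global convergence to \eqref{E:stefan} is known for phase relaxation models, in
which there is no double well and monotonicity is available \cite{Vi,RZ}. A
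related limit for the one-dimensional Cahn--Hilliard equation is studied in
\cite{BBMN}. To our knowledge, Theorem~\ref{T:main} is the first justification of
Caginalp's limit beyond the first singularity for general data.

\subsection{Methodology}
System \eqref{E:PF} has no comparison principle. Since the area is bounded only
by $C/\sigma$, the two phases could a priori mix at the scale $\sigma$. Such a
mixture could store a finite amount of surface energy and sustain a supercooled
liquid. We must show that the evolution never produces one.

We follow the scheme of Sandier and Serfaty \cite{SS}: it suffices to show that
the limiting energy decreases no faster than $E_j$ does. The scheme cannot be
applied to $\int J(e)$ directly, because we have no control of $\nabla\beta(e)$
inside a mixture. We apply it to the part of $\int J(e)$ carried by the
{\em pure} phases. This takes three steps.

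First, at a fixed time we follow parallel lines that start in pure liquid, and
test \eqref{E:PFb} with the derivative of the running minimum of $\phi$ along
them. This gives a one-sided version of the Hamiltonian identity of Gui
\cite{Gui}. It shows that almost none of these lines meets the solid while the
temperature stays positive. In other words, the solid casts a small shadow,
however large its area may be.

Second, small shadows in $d$ independent directions force the surface energy to
be small. We prove this by testing the stress tensor with convex functions
adapted to the shadows. The use of the Monge--Amp\`ere equation against positive
tensors is due to Serre \cite{Se}, and the positivity comes from Chen's
discrepancy estimate \cite{Ch}. Lipschitz test functions adapted to small sets go
back to Alberti, Cs\"ornyei and Preiss \cite{ACP}. Related arguments, including
projections of stress tensors, appear in work of De Rosa--Tione,
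Gennaioli--Rindler and De Philippis--Pigati, and we claim no novelty for
Lemma~\ref{L:convex}. The first two steps show that the temperature of the pure
phases is an $H^1$ function.

Third, we detect the pure phases through the mollified excess energy
$\av\E-J(\av e)$, whose growth is controlled by \eqref{E:local}. This rules out
the conversion of a pure phase into a mixture at nonzero temperature.

\subsection{Future work}
Our proof gives no rate of convergence. It does not treat containers with curved
walls, nor the regimes $\alpha\to0$ and $\alpha\to\infty$.

\subsection{Outline of the paper}
Section~\ref{S:static} contains the estimates at a fixed time.
Theorem~\ref{T:main} and Corollary~\ref{C:main} are proved in
Section~\ref{S:global}. Appendix~\ref{S:app} collects three auxiliary lemmas.

\section{Estimates at a fixed time}\label{S:static}

\subsection{Standing assumptions}\label{S:standing}
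Throughout this section the time is fixed. We write \eqref{E:PFb} as
\begin{equation}\label{E:elliptic}
-\xi^2\Delta\phi_j+a^{-1}W'(\phi_j)=\mu_j,\qquad \mu_j=u_j-\alpha\xi^2\partial_t\phi_j ,
\end{equation}
and assume \eqref{E:regime}, $\sup_jE_j<\infty$ and $D_j\to D<\infty$. In
particular $\mu_j$ is bounded in $L^2$. After passing to a subsequence,
\[
u_j\to u\ \text{ in }L^2,\qquad \phi_j\wto\chi\ \text{ in }L^2,\qquad
X_j\wto X,\quad \D_j\wto\D\ \text{ as measures}.
\]
In this section $u$ and $\chi$ denote these limits. We have $u\in H^1$,
$|\chi|\le1$, $|\nabla u|^2dx\le\D$ and $\D(\T)=D$. The limiting enthalpy and
energy are $e=u+\chi$ and $\E=\frac12u^2dx+X$.

The deviation from the pure liquid is measured by
\[
\M=X+(1-\chi)\,dx,
\]
and $m$ denotes the density of the absolutely continuous part of $\M$. We also set
\[
I_j=\{\phi_j\le1-a^{1/4}\},\qquad Q_j=\frac{\xi^2}2|\nabla\phi_j|^2-\frac{W(\phi_j)}a .
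\]
The bound $\int W(\phi_j)\le Ca$ and Lemmas~\ref{L:apriori} and \ref{L:chen} give
\begin{equation}\label{E:small}
\phi_j^2-1\to0,\ \ (1-\phi_j)\one_{I_j^c}\to0\ \text{ in }L^2;\qquad
X_j\one_{I_j^c}\to0,\ \ Q_j^+\to0\ \text{ in }L^1 .
\end{equation}
Finally, let
\[
\omega_r(x)=r^{2-d}\int_{B_{5r}(x)}|\nabla u|^2,\qquad
\Omega_r(x)=r^{2-d}\D(B_{5r}(x)).
\]
Then $\omega_r\le\Omega_r$ and $\int_{\T}\Omega_r\,dx=Cr^2D$.

A parabolic rescaling by $r$ replaces $\xi$ by $\xi/r$ and changes the period. It
leaves $a$ and $\alpha$ unchanged and preserves all of the above. The constants
in the conclusions of Lemmas~\ref{L:shadow} and \ref{L:decay} depend only on $d$,
$\alpha$ and the parameters displayed. They do not depend on the period or on
$\sup_jE_j$.

\subsection{The shadow of the solid}
We write $x=(x',s)\in\R^{d-1}\times\R$.

\begin{lemma}[Inequality for the running minimum]\label{L:hit}
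Let $\phi_j$ solve \eqref{E:elliptic}, and drop the index $j$. Let
$0\le\zeta\in C_c^\infty(\R^{d-1})$ and
$\psi(x',s)=\min_{s_0\le s'\le s}\phi(x',s')$. Then, for almost every $h>s_0$,
\begin{multline}\label{E:hit}
\int\zeta\,\frac{W(\psi(\cdot,h))}a+\int\!\!\int_{s_0}^h\zeta\,\mu\,|\psi_s|\\
\le\int\zeta\,X(\cdot,s_0)+\frac{\xi^2}2\int\zeta\,\psi_s(\cdot,h)^2
+\xi^2\int\!\!\int_{s_0}^h|\nabla\zeta||\nabla\phi||\psi_s| .
\end{multline}
\end{lemma}

\begin{proof}
The function $\psi$ is Lipschitz, and $\psi_s=\phi_s\one_U\le0$ almost everywhere,
where $U=\{\phi=\psi,\ \phi_s<0\}$. Multiplying \eqref{E:elliptic} by
$|\psi_s|=-\psi_s$ gives
\begin{equation}\label{E:hit0}
a^{-1}\partial_sW(\psi)+\mu|\psi_s|=\xi^2\psi_s\phi_{ss}+\xi^2\psi_s\Delta'\phi .
\end{equation}
Fix $x'$. In each component of $\{s\in(s_0,h):\phi_s<0\}$, the set $U$ is either
empty or an interval with the same right endpoint as the component. At that
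endpoint $\phi_s=0$, unless the endpoint is $h$. Summing over the components,
\begin{equation}\label{E:hit1}
\int_{s_0}^h\psi_s\phi_{ss}\,ds\le\tfrac12(\phi_s^2\one_U)(x',h).
\end{equation}

For the tangential term, take a partition $s_0<\dots<s_n=h$ and let
$\psi^k=\min_{i\le k}\phi(\cdot,s_i)$. Almost everywhere, either
$\nabla\psi^k=\nabla'\phi(\cdot,s_k)$ or $\nabla\psi^k=\nabla\psi^{k-1}$. Hence
\[
\tfrac12|\nabla\psi^k|^2-\tfrac12|\nabla\psi^{k-1}|^2
\le\nabla\psi^k\cdot\nabla(\psi^k-\psi^{k-1})
=\nabla'\phi(\cdot,s_k)\cdot\nabla(\psi^k-\psi^{k-1}).
\]
We multiply by $\zeta$, integrate by parts and sum over $k$ to find
\[
\sum_{k=1}^n\int\dv'\big(\zeta\nabla'\phi(\cdot,s_k)\big)(\psi^k-\psi^{k-1})
\le\frac12\int\zeta|\nabla'\phi(\cdot,s_0)|^2 .
\]
As the mesh tends to zero, $\psi^k-\psi(\cdot,s_k)\to0$ uniformly on the support
of $\zeta$. By summation by parts, the left side tends to
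$\int\!\int_{s_0}^h\dv'(\zeta\nabla'\phi)\psi_s$. Integrating \eqref{E:hit0}
against $\zeta$ and using this bound and \eqref{E:hit1}, we obtain \eqref{E:hit}.
\end{proof}

\begin{lemma}[Bound on the shadow]\label{L:shadow}
Let $v$ be a unit vector, $\pi$ the orthogonal projection onto $v^\perp$, and
$0<\lambda\le1$. For $x'\in v^\perp$ set
\[
g(x')=\operatorname*{ess\,sup}_{|s|<4}\big(\lambda-u(x'+sv)\big)^+ .
\]
Suppose that the indicator functions of $S_j=\pi(I_j\cap\overline B_3)$ converge
weak-$*$ to $\nu$. Then
\begin{equation}\label{E:shadow}
\lambda\,\nu(\pi x)\le C\big(m(x)+g(\pi x)\big)\qquad\text{for almost every }x\in B_1 .
\end{equation}
\end{lemma}

\begin{proof}
We choose coordinates in which $v=e_d$, and define $g_j$ from $u_j$ in the same
way. Since
\[
\int_{B'_2}\sup_{|s|<4}|u_j-u|^2dx'\le C\|u_j-u\|\,\|u_j-u\|_{H^1}\to0,
\]
we have $g_j\to g$ in $L^2(B'_2)$. Fix $x=(x',s)\in B_1$ and a small $\varrho>0$,
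and choose $\one_{B'_\varrho(x')}\le\zeta\le\one_{B'_{2\varrho}(x')}$. We apply
Lemma~\ref{L:hit} with $|s_0-s|<\varrho$ and $3<h<4$.

On each line, $\int_{s_0}^4\psi_s^2\,ds\le2\sup|\phi_j|\,\sup|\partial_s\phi_j|$.
By \eqref{E:lines},
\[
\xi^2\int_{B'_2}\int_{s_0}^4\psi_s^2\le C\sigma^{1/6}\to0,
\]
uniformly in $s_0$. The quantities $\xi\|\nabla\phi_j\|$ and
$\xi\|\partial_t\phi_j\|$ are bounded. Therefore the last two terms of
\eqref{E:hit} tend to zero after averaging in $h$, and so does the error made in
replacing $\mu_j$ by $u_j$.

Write $\phi^0=\phi_j(\cdot,s_0)$ and $\psi^h=\psi(\cdot,h)$. Then
$\int_{s_0}^hu_j|\psi_s|\ge(\lambda-g_j)(\phi^0-\psi^h)$. From
$W(y)\ge\frac14(|y|-1)^2$ we get, for $a\le\frac1{64}$ and all $y\in\R$,
\[
g_j(|y|-1)^+\le\frac{W(y)}{2a}+2ag_j^2,\qquad
\frac{W(y)}{2a}+\lambda(1-y)\ge\lambda\one_{\{y\le1-a^{1/4}\}}-2a .
\]
It follows that
\[
\frac{W(\psi^h)}a+\int_{s_0}^hu_j|\psi_s|
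\ge\lambda\one_{\{\psi^h\le1-a^{1/4}\}}-|1-\phi^0|-\frac{W(\phi^0)}{2a}
-2g_j-2a-4ag_j^2 .
\]
The same argument applies in the direction $-e_d$. Over each point of $S_j$, one
of the two running minima is at most $1-a^{1/4}$. Adding the two inequalities and
averaging in $s_0$ and $h$, we obtain
\[
\lambda\int\zeta\one_{S_j}\le\frac C\varrho\int_{B_{3\varrho}(x)}\big(X_j+|1-\phi_j|\big)
+C\int\zeta g_j+o(1).
\]
By \eqref{E:small}, $|1-\phi_j|\wto1-\chi$. Hence
\[
\lambda\int_{B'_\varrho(x')}\nu\le\frac C\varrho\M(\overline B_{3\varrho}(x))
+C\int_{B'_{2\varrho}(x')}g .
\]
Divide by $\varrho^{d-1}$ and let $\varrho\to0$.
\end{proof}

\subsection{Decay of the surface energy in the warm liquid}
In the next lemma, $X$ is not assumed to be small on any ball, and the conclusion
holds on a larger ball than the one on which $m$ is assumed small. Both features
are used below.

\begin{lemma}[Decay]\label{L:decay}
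For $\eta,\theta\in(0,1]$ there is $\kappa(\eta,\theta)\in(0,1)$ with the
following property. If $B=B_r(x)$ satisfies
\[
u_B\ge\eta,\qquad \omega_r(x)\le\kappa(\eta,\theta),\qquad
(\min\{1,m\})_B\le\kappa(\eta,\theta),
\]
then
\begin{equation}\label{E:decay}
r^{-d}\M(B_{2r}(x))\le C\eta^{-2}\omega_r(x)+\theta\,\Omega_r(x).
\end{equation}
\end{lemma}

\begin{proof}
We may assume $B=B_1(0)$. Write $\omega=\omega_1(0)$, $\Omega=\Omega_1(0)$,
$\kappa=\kappa(\eta,\theta)$ and $\lambda=\eta/2$. By a covering argument it
suffices to estimate $\M(B_{1/4}(z))$ for $|z|\le2$.

\smallskip\noindent{\em Step 1: the shadows are small.}
Choose unit vectors $v_1,\dots,v_d$ within an angle $\frac18$ of the line through
$0$ and $z$, such that
\begin{equation}\label{E:basis}
\sum_{i=1}^d(v_i\cdot p)^2\ge c|p|^2\qquad\text{for all }p\in\R^d,
\end{equation}
with $c=c(d)>0$. Let $\pi_i$ be the projection onto $v_i^\perp$. The compact set
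$A_{ij}=\pi_i(I_j\cap\overline B_{1/2}(z))$ lies in $\overline B{}'_{3/4}$. Each line
in the direction $v_i$ over $\overline B{}'_{3/4}$ meets $B_1$ in a segment of length
at least $1$. We pass to a subsequence along which Lemma~\ref{L:shadow} applies to
every $v_i$. The Poincar\'e inequality gives $\int_{B'_1}g\le C\omega^{1/2}$.
Integrating \eqref{E:shadow} over $B_1$ and using $\nu\le1$, we find
\begin{equation}\label{E:Aij}
\limsup_j|A_{ij}|\le C\eta^{-1}\kappa^{1/2}.
\end{equation}

\smallskip\noindent{\em Step 2: the test field.}
Let $K\ge8$ be a large constant. Let $\Psi_i$ be the convex function on $v_i^\perp$
that Lemma~\ref{L:convex} associates with $A_{ij}$, and set
$\Psi=\sum_i\Psi_i\circ\pi_i$. By \eqref{E:Aij}, if $\kappa$ is small in terms of
$K$ and $\eta$, then for large $j$
\[
K\big(|\Psi|+|\nabla\Psi|\big)\le\tfrac1{100}\qquad\text{on }B_{1/2}(z).
\]
On this ball define
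\[
w=\tfrac19-|x-z|^2+K\Psi,\qquad Y=(w^+)^2\nabla w .
\]
Then $w\le1$, $|\nabla w|\le2$, and $w\ge\frac1{30}$ on $B_{1/4}(z)$. The field $Y$
is Lipschitz and compactly supported in $B_{1/2}(z)$, and
\[
\nabla Y=2w^+\,\nabla w\otimes\nabla w+(w^+)^2\big(KD^2\Psi-2\,\mathrm{Id}\big).
\]

\smallskip\noindent{\em Step 3: the Pohozaev identity.}
By \eqref{E:elliptic}, the tensor
$T=X_j\mathrm{Id}-\xi^2\nabla\phi_j\otimes\nabla\phi_j$ satisfies
$\dv T=\mu_j\nabla\phi_j$. Therefore
\begin{equation}\label{E:poho}
\int T:\nabla Y+\int(1-\phi_j)u_j\dv Y
=-\int(1-\phi_j)\nabla u_j\cdot Y+\alpha\xi^2\int\partial_t\phi_j\nabla\phi_j\cdot Y .
\end{equation}
We have $T\ge-Q_j\mathrm{Id}$ and $\tr T\le dX_j$. The matrix
$N_i=D^2(\Psi_i\circ\pi_i)$ is nonnegative and annihilates $v_i$, so
\[
T:N_i\ge\Big(X_j-\xi^2|\nabla\phi_j|^2+\xi^2(v_i\cdot\nabla\phi_j)^2\Big)\tr N_i
=\Big(\xi^2(v_i\cdot\nabla\phi_j)^2-Q_j\Big)\tr N_i .
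\]
Here $\tr N_i\le d$, and $\tr N_i\ge\frac12$ almost everywhere on
$I_j\cap B_{1/2}(z)$. Also $X_j\le\xi^2|\nabla\phi_j|^2+Q_j^-$, where
$Q_j^-=\max\{-Q_j,0\}$. By \eqref{E:basis},
\[
T:D^2\Psi\ge cX_j\one_{I_j}-CQ_j^+ .
\]
For $K$ large in terms of $d$, \eqref{E:small} now gives
\begin{equation}\label{E:p1}
\int T:\nabla Y\ge cK\int(w^+)^2X_j-o(1).
\end{equation}

On $I_j$ we have $1-\phi_j>0$ and $\dv Y\ge\frac K4(w^+)^2$, while
$|\dv Y|\le CK$ everywhere. We use $u_j\ge\lambda-(\lambda-u_j)^+$ and
\eqref{E:small} to get
\begin{equation}\label{E:p2}
\int(1-\phi_j)u_j\dv Y\ge\frac{K\lambda}4\int(w^+)^2(1-\phi_j)
-CK\int_{B_3}(\lambda-u)^+-o(1).
\end{equation}
Since $u_B\ge2\lambda$, we have $(\lambda-u)^+\le\lambda^{-1}(u-u_B)^2$, and so
$\int_{B_3}(\lambda-u)^+\le C\omega/\lambda$.

For the right side of \eqref{E:poho} we use $|Y|\le2(w^+)^2$, the identity
$(1-\phi_j)^2=2(1-\phi_j)+(\phi_j^2-1)$, and the bound in \eqref{E:local}. By
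Young's inequality it is at most
\[
\frac{K\lambda}8\int(w^+)^2(1-\phi_j)+\frac{cK}2\int(w^+)^2X_j
+\frac C{K\lambda}\int_{B_3}\D_j+o(1).
\]
Combining this with \eqref{E:p1} and \eqref{E:p2}, and letting $j\to\infty$, yields
\[
\M(B_{1/4}(z))\le C\eta^{-2}\big(\omega+K^{-2}\Omega\big).
\]
We choose $K$ in terms of $\eta$ and $\theta$, and then $\kappa$.
\end{proof}

\subsection{The temperature of the pure liquid}
Let $\kappa_\eta=\kappa(\eta,1)$.

\begin{lemma}\label{L:pure}
{\rm (a)} Let $0<\eta\le1$. Almost everywhere on $\{u>\eta\}$, either $m=0$ or
$m\ge\kappa_\eta$.

{\rm (b)} The function $F=u^+\one_{\{m=0\}}$ belongs to $H^1(\T)$, and
$\nabla F=\one_{\{F>0\}}\nabla u$.
\end{lemma}

\begin{proof}
(a) At almost every $x$, the means of $u$, $\min\{1,m\}$ and $\M$ over $B_r(x)$
converge as $r\to0$ to $u(x)$, $\min\{1,m(x)\}$ and $m(x)$, and
$\Omega_r(x)=O(r^2)$. If $u(x)>\eta$ and $m(x)<\kappa_\eta$, then
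Lemma~\ref{L:decay} applies for all small $r$, and \eqref{E:decay} gives $m(x)=0$.

(b) Fix $\eta$; constants may now depend on it. Let $n_\ell=\av{\one_{\{m>0\}}}$.
Choose $\kappa'\in(0,\frac12)$ so small that $n_\ell(x)\le2\kappa'$ implies
$(\min\{1,m\})_{B_\ell(x)}\le\kappa_\eta$. We claim that, for some $c_1>0$,
\begin{equation}\label{E:trans}
\big\{\av u\ge2\eta,\ \kappa'\le n_\ell\le2\kappa'\big\}\subset\{\Omega_\ell>c_1\}.
\end{equation}
Suppose that $x$ lies in the left side and that $\Omega_\ell(x)\le c_1$ is small.
By the Poincar\'e inequality, $u_{B_\ell(x)}\ge\eta$ and
$|\{u\le\eta\}\cap B_{2\ell}(x)|\le Cc_1\ell^d$. Lemma~\ref{L:decay} gives
$\M(B_{2\ell}(x))\le Cc_1\ell^d$. By (a), $n_\ell(x)\le Cc_1$. This is a
contradiction for small $c_1$, and \eqref{E:trans} follows. In particular the left
side of \eqref{E:trans} has measure $O(\ell^2)$.

Let $\gamma\in C^1(\R)$ be bounded, with bounded derivative, and vanish on
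$(-\infty,2\eta]$. Let $\vartheta$ be smooth, equal to $1$ on $[0,\kappa']$ and to
$0$ on $[2\kappa',1]$. Then
$\gamma(\av u)\vartheta(n_\ell)\to\gamma(u)\one_{\{m=0\}}$ almost everywhere, and
the gradient of this function is
\[
\gamma'(\av u)\vartheta(n_\ell)\av{\nabla u}
+\gamma(\av u)\vartheta'(n_\ell)\nabla n_\ell .
\]
The second term is $O(1/\ell)$ and is supported in a set of measure $O(\ell^2)$,
so it tends to zero in $L^1$. Thus
$\nabla(\gamma(u)\one_{\{m=0\}})=\gamma'(u)\one_{\{m=0\}}\nabla u$. Since $\eta$ is
arbitrary, we may let $\gamma$ approach the positive part.
\end{proof}

\subsection{Detecting the pure phases from the enthalpy and the energy}\label{S:detect}
The set $\{m=0\}$ was defined through a subsequence that depends on the time. We
now restate what we have learned in terms of $e$ and $\E$ alone.

Fix $0<\eta\le\frac14$, $M>2$ and an even function $G\in C^2(\R)$ with
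\begin{equation}\label{E:G}
G\ge0,\qquad |G''|\le1,\qquad
\operatorname{supp}G\subset\{1+4\eta\le|y|\le M\}.
\end{equation}
Note that $G\le J$. Fix $0<\delta<\eta\kappa_\eta$ and a smooth nonincreasing
function $\Theta$, equal to $1$ on $(-\infty,\delta]$ and to $0$ on
$[2\delta,\infty)$. Define
\begin{equation}\label{E:defs}
\begin{gathered}
Z_\ell=\av\E-J(\av e),\qquad f_\ell=G'(\av e)\,\Theta(Z_\ell),\\
\Sigma_\ell=\big\{1+4\eta\le|\av e|\le M,\ \ \delta\le Z_\ell\le2\delta\big\}.
\end{gathered}
\end{equation}

\begin{prop}\label{P:static}
Under the assumptions of Section~\ref{S:standing},
\begin{equation}\label{E:static}
\lim_{\ell\to0}\ell^{-2}|\Sigma_\ell|=0,\qquad
\limsup_{\ell\to0}\|\nabla\av{f_\ell}\|^2\le D .
\end{equation}
Moreover $\ell^{-2}|\Sigma_\ell|+\|\nabla\av{f_\ell}\|^2\le CD$ for $0<\ell<1$, where
$C$ depends only on $d$, $\alpha$, $\eta$, $M$ and $\delta$.
\end{prop}

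\begin{proof}
Let $f^+_\ell=f_\ell\one_{\{\av e>0\}}$ and
$\Sigma_\ell^+=\Sigma_\ell\cap\{\av e>0\}$. We compare $f_\ell^+$ with
$\hat f^+_\ell=G'(1+\av F)$. Let $\theta>0$ be small, and let
$0<\kappa\le\theta$ be sufficiently small in terms of $\theta$. The constants $C$
below do not depend on $\theta$ or $\kappa$. Set
\[
\mathcal B_\ell=\{\omega_\ell>\kappa\}\cup\{\Omega_\ell>\theta^{-1/2}\}.
\]
We claim that
\begin{equation}\label{E:claim}
x\notin\mathcal B_\ell\quad\Longrightarrow\quad
x\notin\Sigma^+_\ell\ \text{ and }\ |f^+_\ell(x)-\hat f^+_\ell(x)|\le C\omega_\ell(x).
\end{equation}
All quantities below are evaluated at $x$. If $1\le\av e\le M$, then
\[
Z_\ell=\av X+\tfrac12\big(\av{u^2}-\av u^2\big)
+(\av e-1)\av{1-\chi}+\tfrac12\av{1-\chi}^2,
\]
and therefore
\begin{equation}\label{E:Z}
\min\{1,\av e-1\}\av\M\le Z_\ell\le M\av\M+C\omega_\ell .
\end{equation}

\smallskip\noindent{\em Case 1: $F_{B_\ell(x)}\ge2\eta$.}
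By Lemma~\ref{L:pure}(b) and the Poincar\'e inequality, the set $\{F=0\}$ fills a
fraction at most $C\omega_\ell$ of $B_{2\ell}(x)$. Off this set, $m=0$, $\chi=1$
and $u=F$. The Poincar\'e inequality for $u-F$, followed by the Cauchy--Schwarz
inequality on $\{F=0\}$, gives
\[
\big(|u-F|+1-\chi\big)_{B_{2\ell}(x)}\le C\omega_\ell .
\]
Hence $|\av e-1-\av F|\le C\omega_\ell$ and $u_{B_\ell(x)}\ge\eta$.
Lemma~\ref{L:decay} applies and gives $\av\M\le C(\kappa+\theta^{1/2})$. By
\eqref{E:Z}, for small $\theta$ we have $Z_\ell<\delta$ whenever
$1\le\av e\le M$. So $x\notin\Sigma^+_\ell$ and $f_\ell^+=G'(\av e)$, and
\eqref{E:claim} follows from $|G''|\le1$.

\smallskip\noindent{\em Case 2: $F_{B_\ell(x)}<2\eta$.}
Then $\av F<4\eta$, so $\hat f^+_\ell=0$. There is nothing more to prove unless
$1+4\eta\le\av e\le M$. In that case $\av u\ge4\eta$. By the Poincar\'e inequality,
$u>3\eta>F$ on a set carrying at least half of the mass of $\rho_\ell(x-\cdot)$. On
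that set $m\ne0$, and so $m\ge\kappa_\eta$ by Lemma~\ref{L:pure}(a). Now
\eqref{E:Z} gives $Z_\ell\ge2\eta\kappa_\eta>2\delta$. Thus $f_\ell^+=0$ and
$x\notin\Sigma^+_\ell$. This proves \eqref{E:claim}.

\smallskip
Since $G'$ is bounded and $\omega_\ell^2\le\kappa\omega_\ell$ off
$\mathcal B_\ell$, \eqref{E:claim} implies
\begin{equation}\label{E:est}
\ell^{-2}\big(|\Sigma^+_\ell|+\|f^+_\ell-\hat f^+_\ell\|^2\big)
\le C\ell^{-2}|\{\omega_\ell>\kappa\}|+C\theta^{1/2}D .
\end{equation}
Next,
\[
\ell^{-2}|\{\omega_\ell>\kappa\}|\le\kappa^{-1}\int_{\{\omega_\ell>\kappa\}}
\ell^{-2}\omega_\ell\le C\kappa^{-1}D .
\]
The functions $\ell^{-2}\omega_\ell$ converge in $L^1$ as $\ell\to0$, and
$|\{\omega_\ell>\kappa\}|\to0$. So the integral in the middle tends to zero. Fixing
one value of $\theta$, we see that the left side of \eqref{E:est} is at most $CD$.
Letting first $\ell\to0$ and then $\theta\to0$, we see that it tends to zero.

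The symmetry $(u,\phi)\mapsto(-u,-\phi)$ gives the same conclusions where
$\av e<0$. There $F$ is replaced by a function $\tilde F\ge0$ that vanishes on
$\{u\ge0\}$ and satisfies $\nabla\tilde F=-\one_{\{\tilde F>0\}}\nabla u$. The function
$\hat f_\ell=G'(1+\av F)-G'(1+\av{\tilde F})$ obeys
$|\nabla\hat f_\ell|\le\av{|\nabla u|}$. Therefore
\[
\|\nabla\av{f_\ell}\|\le\|\nabla u\|+C\ell^{-1}\|f_\ell-\hat f_\ell\|,
\]
and the proposition follows from $\|\nabla u\|^2\le D$.
\end{proof}

\section{Global convergence: proof of Theorem~\ref{T:main}}\label{S:global}

\subsection{Compactness}
We begin with a lower bound for the energy at a single time.

\begin{lemma}\label{L:lsc}
Let $a\to0$, $u_j+\phi_j\wto e$ in $L^2$, and $\E_j\wto\E$ as measures. Then
$\E\ge J(e)\,dx$. If $\E(\T)=\int J(e)$, then $u_j\to\beta(e)$ in $L^2$ and
$\int X_j\to0$.
\end{lemma}

\begin{proof}
Let $(u,\chi)$ be a weak cluster point of $(u_j,\phi_j)$. Then $|\chi|\le1$ and
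$\E\ge\frac12u^2dx$. Moreover $|u|=|e-\chi|\ge|\beta(e)|$, with equality only if
$u=\beta(e)$. If the total masses agree, then $u=\beta(e)$,
$\|u_j\|\to\|u\|$ and $\int X_j\to0$.
\end{proof}

The enthalpies $e_j$ are bounded in $L^\infty_tL^2$, and $\partial_te_j$ is bounded
in $L^2_tH^{-1}$. By \eqref{E:local}, for each $\zeta\in C^1(\T)$ the functions
$t\mapsto\int\zeta\E_j$ have uniformly bounded variation on bounded intervals. The
theorems of Arzel\`a--Ascoli and Helly give a subsequence along which
$e_j\to e$ in $C_{\rm loc}([0,\infty);H^{-1})$ and
\[
e_j(t)\wto e(t)\ \text{ in }L^2,\qquad \E_j(t)\wto\E(t)\ \text{ as measures},
\qquad\text{for every }t\ge0 .
\]
The data are well prepared, so $\E(0)=J(e_0)dx$. Set
\begin{equation}\label{E:Lambda}
\Lambda(t)=\lim_j\int_0^tD_j=\int J(e_0)-\E(t)(\T),\qquad D_*(t)=\liminf_jD_j(t).
\end{equation}
By Fatou's lemma, $\int_0^tD_*\le\Lambda(t)$.

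Fix $G$ and $\Theta$ as in Section~\ref{S:detect}. We define $Z_\ell$, $f_\ell$,
$\Sigma_\ell$ by \eqref{E:defs} from $(e(t),\E(t))$, and $Z_{j,\ell}$, $f_{j,\ell}$,
$\Sigma_{j,\ell}$ from $(e_j(t),\E_j(t))$. For almost every $t$ there is a further
subsequence with $D_j(t)\to D_*(t)<\infty$. So Proposition~\ref{P:static} holds at
time $t$ with $D=D_*(t)$. Its last statement provides an integrable majorant, and
we conclude that
\begin{equation}\label{E:integrated}
\lim_{\ell\to0}\int_0^t\ell^{-2}|\Sigma_\ell|=0,\qquad
\limsup_{\ell\to0}\int_0^t\|\nabla\av{f_\ell}\|^2\le\Lambda(t).
\end{equation}

\subsection{The energy of the pure phases}
Define
\[
\mathcal G_{j,\ell}(t)=\int G(\av{e_j})\,\Theta(Z_{j,\ell})\,dx .
\]

\begin{lemma}\label{L:dynamic}
For large $j$,
\begin{equation}\label{E:dynamic}
\frac d{dt}\mathcal G_{j,\ell}\ge
-\Big(\|\nabla\av{f_{j,\ell}}\|+C\ell^{-1}|\Sigma_{j,\ell}|^{1/2}\Big)D_j^{1/2},
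\end{equation}
with $C$ independent of $j$, $\ell$ and $t$.
\end{lemma}

\begin{proof}
By \eqref{E:PFa},
\[
\frac d{dt}\mathcal G_{j,\ell}=-\int\nabla\av{f_{j,\ell}}\cdot\nabla u_j
+\int_{\Sigma_{j,\ell}}G(\av{e_j})\,\Theta'(Z_{j,\ell})\,\partial_tZ_{j,\ell}.
\]
Since $G\Theta'\le0$, we need an upper bound on $\partial_tZ_{j,\ell}$. Fix $t$ and
$x\in\Sigma_{j,\ell}(t)$. By symmetry we may assume that the number
$b=\av{e_j}(t,x)-1$ is positive, and then $b\le M$. At $(t,x)$,
\[
Z_{j,\ell}=\av{\tfrac12(u_j-b)^2+X_j+b(1-\phi_j)} .
\]
Because $b(1-\phi_j)\ge-\frac1{2a}W(\phi_j)-2aM^2$ and $Z_{j,\ell}\le2\delta$, this
gives $\av{(u_j-b)^2+X_j}\le C$. On the other hand, by \eqref{E:local},
\[
\partial_tZ_{j,\ell}=\partial_t\av{\E_j}-b\,\partial_t\av{e_j}
\le\int\nabla\rho_\ell(x-y)\cdot
\big((u_j-b)\nabla u_j+\xi^2\partial_t\phi_j\nabla\phi_j\big)(y)\,dy .
\]
The vector field in the last integral is bounded by
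$C((u_j-b)^2+X_j)^{1/2}\D_j^{1/2}$. Also
$|\nabla\rho_\ell|\le C\ell^{-1-d/2}\rho_\ell^{1/2}$. The Cauchy--Schwarz
inequality yields
\[
\partial_tZ_{j,\ell}(t,x)\le\frac C\ell\Big(\ell^{-d}\int_{B_{2\ell}(x)}\D_j\Big)^{1/2}.
\]
We integrate over $\Sigma_{j,\ell}$ and apply the Cauchy--Schwarz inequality again.
\end{proof}

\begin{prop}[No excess energy]\label{P:excess}
For every $t\ge0$, $\E(t)=J(e(t))\,dx$.
\end{prop}

\begin{proof}
Integrate \eqref{E:dynamic} over $(0,t)$ and let $j\to\infty$ with $\ell$ fixed.
The functions $\av{e_j}$ and $Z_{j,\ell}$ converge at every point of space-time.
Hence $f_{j,\ell}\to f_\ell$ pointwise and boundedly, and
$\limsup_j\one_{\Sigma_{j,\ell}}\le\one_{\Sigma_\ell}$. Since $G\le J$, Jensen's
inequality bounds the limit of $\mathcal G_{j,\ell}(t)$ by $\int J(e(t))$. We obtain
\begin{multline*}
\int J(e(t))\ge\int G(\av{e_0})\,\Theta(Z_\ell(0))\\
-\Lambda(t)^{1/2}\Big[\Big(\int_0^t\|\nabla\av{f_\ell}\|^2\Big)^{1/2}
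+C\Big(\int_0^t\ell^{-2}|\Sigma_\ell|\Big)^{1/2}\Big].
\end{multline*}
As $\ell\to0$, $Z_\ell(0)=\av{J(e_0)}-J(\av{e_0})\to0$ almost everywhere. By
\eqref{E:integrated},
\[
\int J(e(t))\ge\int G(e_0)-\Lambda(t).
\]
As $\eta\to0$ and $M\to\infty$, functions satisfying \eqref{E:G} can be chosen to
converge pointwise to $J$. For instance, mollify the even function whose second
derivative on $(0,\infty)$ takes the values $1,-1,1$ on consecutive intervals of
lengths $L,2L,L$ starting at $1+5\eta$, and is zero elsewhere. Therefore, by
\eqref{E:Lambda},
\[
\int J(e(t))\ge\int J(e_0)-\Lambda(t)=\E(t)(\T).
\]
Lemma~\ref{L:lsc} finishes the proof.
\end{proof}

\subsection{Proof of Theorem~\ref{T:main}}
By Proposition~\ref{P:excess} and Lemma~\ref{L:lsc}, $u_j(t)\to\beta(e(t))$ in $L^2$
for every $t$. Passing to the limit in \eqref{E:PFa}, we see that $e$ solves
\eqref{E:stefan}. By uniqueness, the whole sequence converges. It follows that
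$\phi_j(t)\wto\chi(t)$. The convergence is strong where $|\chi(t)|=1$, because
$\phi_j^2\to1$ in $L^2$.

It remains to prove uniformity in time. Let $\bar e=\int e_0$ and
$\mathcal J(t)=\int J(e(t))$. By convexity and the Poincar\'e inequality,
\[
0\le\mathcal J(t)-J(\bar e)\le\int u\,(e-\bar e)\le C\|\nabla u(t)\|.
\]
Together with \eqref{E:stefanenergy}, this shows that $\mathcal J$ is continuous
and decreases to $J(\bar e)$. The functions $E_j$ are nonincreasing and converge
pointwise to $\mathcal J$. Since $\int e_j$ is conserved, Lemma~\ref{L:lsc} and
Jensen's inequality give $\liminf_j\inf_tE_j(t)\ge J(\bar e)$. Hence
$E_j\to\mathcal J$ uniformly on $[0,\infty)$.

Let $t_j\to t\in[0,\infty]$, and let $e^*$ be a weak cluster point of $e_j(t_j)$. We
use the elementary inequality
\begin{equation}\label{E:bregman}
J(y')\ge J(y)+\beta(y)(y'-y)+\tfrac12\big(\beta(y')-\beta(y)\big)^2 .
\end{equation}
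If $t<\infty$, then $e^*=e(t)$. If $t=\infty$, then $e^*$ has mean $\bar e$ and
$\int J(e^*)\le J(\bar e)$, so \eqref{E:bregman} gives $\beta(e^*)=\beta(\bar e)$. In
both cases $E_j(t_j)\to\int J(e^*)$. By Lemma~\ref{L:lsc},
$u_j(t_j)\to\beta(e^*)$ and $\int X_j(t_j)\to0$. By \eqref{E:bregman}, also
$u(t_j)\to\beta(e^*)$. This proves \eqref{E:conv1}.

Finally,
\[
\int_0^\infty D_j=E_j(0)-\inf_tE_j(t)\to\mathcal J(0)-J(\bar e)
=\int_0^\infty\|\nabla u\|^2 .
\]
Since $\nabla u_j\wto\nabla u$ in $L^2((0,\infty)\times\T)$, this implies
\eqref{E:conv2}.\qed

\subsection{Proof of Corollary~\ref{C:main}}
Let $\sigma_n\to0$, and let $N(\cdot)$ denote the sum of the two norms in the
statement. It is lower semicontinuous under weak convergence. So, from the
sequence defining $u^{\sigma_n}$, we can choose a solution $(u_n,\phi_n)$ of
\eqref{E:PF} with $a\le1/n$, with data within $1/n$ of $(u_0,\chi_0)$, and with
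\[
N(u^{\sigma_n}-u)\le N(u_n-u)+1/n .
\]
These data are well prepared, and $N(u_n-u)\to0$ by Theorem~\ref{T:main}.\qed

\appendix
\section{Auxiliary inequalities}\label{S:app}

The first two lemmas assume \eqref{E:regime} and \eqref{E:elliptic}, with
$\int X_j$ and $\|\mu_j\|$ bounded. The constants may depend on these bounds. We
drop the index $j$.

\begin{lemma}[A priori bounds]\label{L:apriori}
We have
\begin{equation}\label{E:H2}
\xi^2\|D^2\phi\|+a^{-1}\|W'(\phi)\|\le Ca^{-1/2},\qquad
\int_{\{|\phi|\ge1-a^{1/4}\}}X\le Ca^{1/4},
\end{equation}
and, in any orthonormal coordinates $(x',s)$,
\begin{equation}\label{E:lines}
\xi^2\int_{B'_2}\Big(\sup_{|s|<4}|\phi|\Big)\Big(\sup_{|s|<4}|\phi_s|\Big)dx'
\le C\sigma^{1/6}.
\end{equation}
\end{lemma}

\begin{proof}
Test \eqref{E:elliptic} with $-\xi^2\Delta\phi$ and use $W''\ge-1$. This gives
\[
\|\xi^2\Delta\phi\|^2\le\|\mu\|^2+2a^{-1}\xi^2\|\nabla\phi\|^2\le C/a,
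\]
and the first bound in \eqref{E:H2} follows.

For the second bound, let $k=a^{1/4}$ be small and let
$\gamma(y)=y\max\{y^2-1,(1-k)^2-1\}$. Then $\gamma W'\ge\gamma^2$ and
$\gamma'\ge-2k$ everywhere. For $|y|>1-k$ we have $\gamma'\ge1$ and
$\gamma^2\ge2W$. Testing \eqref{E:elliptic} with $\gamma(\phi)$ yields
\[
\int_{\{|\phi|\ge1-k\}}\Big(\xi^2|\nabla\phi|^2+\frac{W(\phi)}a\Big)
\le2k\,\xi^2\|\nabla\phi\|^2+\frac a2\|\mu\|^2 .
\]

For \eqref{E:lines}, the fundamental theorem of calculus on each line gives
\[
\int_{B'_2}\sup|\phi_s|^2\le C\|\nabla\phi\|\big(\|\nabla\phi\|+\|D^2\phi\|\big)
\le C\xi^{-3}a^{-1/2}=C\sigma\xi^{-4}.
\]
Since $((|\phi|-2)^+)^2|\nabla\phi|\le2\sqrt{W(\phi)}|\nabla\phi|\le2X/\sigma$, it
also gives $\int_{B'_2}\sup|\phi|^3\le C/\sigma$. By H\"older's inequality, the left
side of \eqref{E:lines} is at most $C\sigma^{1/2}\sigma^{-1/3}$.
\end{proof}

\begin{lemma}[Discrepancy]\label{L:chen}
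We have $\int_{\T}Q^+\to0$.
\end{lemma}

\begin{proof}
We use \cite[Theorem 3.6]{Ch}, which in our notation reads as follows. Let
$U\subset\R^d$ be a smooth bounded domain. For every small $\lambda>0$ there is
$M_\lambda$ such that, if $\varepsilon\le1/M_\lambda$ and $\phi\in H^2(U)$ solves
\eqref{E:elliptic} in $U$ with zero Neumann data, then
\begin{equation}\label{E:chen}
\int_UQ^+\le\lambda\int_UX+M_\lambda\,a\int_U\mu^2 .
\end{equation}
To pass to the periodic case, let $B_R$ contain a period cell and take
$U=B_{3R}$. By \eqref{E:H2}, the function $q=X+a\mu^2+a^{-1}W'(\phi)^2$ is bounded
in $L^1(U)$. So there is a shell $S\subset B_{2R}\setminus B_R$ of width
$\varepsilon$ with $\int_Sq\le C\varepsilon$. Let $\zeta$ pass from $1$ to $0$ across
$S$, with $|D^k\zeta|\le C\varepsilon^{-k}$, and set $\tilde\phi=1+\zeta(\phi-1)$.
Since $\xi^2/\varepsilon^2=1/a$, the quantities $\tilde X$ and $\tilde\mu$ associated
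with $\tilde\phi$ satisfy $\tilde X+a\tilde\mu^2\le C(q+1/a)$ on $S$. Thus
$\int_S(\tilde X+a\tilde\mu^2)\le C(\varepsilon+\sigma)\to0$. Outside $S$ they either
vanish or coincide with $X$ and $\mu$. Applying \eqref{E:chen} to $\tilde\phi$ gives
$\limsup\int_{\T}Q^+\le C\lambda$, and $\lambda$ is arbitrary.
\end{proof}

\begin{lemma}[Convex test functions]\label{L:convex}
Let $n\ge1$ and let $A\subset\overline B_1\subset\R^n$ be compact. There is a convex
function $\Psi\in C^{1,1}(\R^n)$ such that
\[
0\le D^2\Psi\le\mathrm{Id},\qquad \Delta\Psi\ge\tfrac12\ \text{ a.e. on }A,\qquad
|\Psi|+|\nabla\Psi|\le C_n|A|^{1/n}\ \text{ on }\overline B_1 .
\]
\end{lemma}

\begin{proof}
If $|A|=0$ take $\Psi=0$, and if $|A|\ge c_n$ take $\Psi=\frac12|x|^2$. Otherwise
choose a continuous $f$ with $\one_A\le f\le1$ and $\int f\le2|A|$. We use the
existence, uniqueness and stability of Alexandrov solutions of the
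Monge--Amp\`ere equation, and Alexandrov's maximum principle \cite[Chapter 2]{Fi}.

For a convex $g\in C(\overline B_3)$, let $\mathcal Tg$ be the convex solution of
\[
\det D^2\mathcal Tg=f(y+\nabla g(y))\ \text{ in }B_3,\qquad
\mathcal Tg=0\ \text{ on }\partial B_3 .
\]
The map $y\mapsto y+\nabla g(y)$ does not decrease distances, so the right side
has integral at most $2|A|$. By the maximum principle, $\mathcal T$ takes values in
the set of convex functions $g$ with
\[
-C\big(|A|\operatorname{dist}(y,\partial B_3)\big)^{1/n}\le g\le0 .
\]
This set is convex and compact in $C(\overline B_3)$. Uniform convergence of convex
functions implies almost everywhere convergence of their gradients, so
$\mathcal T$ is continuous on it. Let $g$ be a fixed point, given by Schauder's
theorem. By convexity, $g$ and its subgradients are bounded by $C|A|^{1/n}$ on
$\overline B_2$.

Define
\[
\Psi(x)=\min_{y\in\overline B_3}\big\{g(y)+\tfrac12|x-y|^2\big\}.
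\]
This function is convex with $0\le D^2\Psi\le\mathrm{Id}$, and the minimizer is
$p(x)=x-\nabla\Psi(x)$. For $y\in B_3$ we have $p^{-1}(y)=y+\partial g(y)$. If $c_n$ is
small, then $p(\overline B_1)\subset B_2$, and the bounds on $\Psi$ and $\nabla\Psi$
follow.

Suppose that $D^2\Psi$ exists and is less than $\frac12\mathrm{Id}$ on a compact set
$S\subset A$ of positive measure. For $x\in S$ the matrix $Dp(x)$ is invertible, so
the convex set $p^{-1}(p(x))$ reduces to $\{x\}$. Thus $p$ is injective on $S$ and
$\partial g(p(S))=\nabla\Psi(S)$. Moreover $y+\nabla g(y)\in A$ for $y\in p(S)$. The
equation for $g$ and the area formula give
\[
\int_S\det(\mathrm{Id}-D^2\Psi)=|p(S)|=|\partial g(p(S))|=|\nabla\Psi(S)|
\le\int_S\det D^2\Psi .
\]
This is impossible, because $\det D^2\Psi<2^{-n}<\det(\mathrm{Id}-D^2\Psi)$ on $S$.
Hence the largest eigenvalue of $D^2\Psi$ is at least $\frac12$ almost everywhere
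on $A$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ACP} G. Alberti, M. Cs\"ornyei, D. Preiss, Structure of null sets in the
plane and applications, {\em European Congress of Mathematics}, EMS, 2005, 3--22.

\bibitem{BBMN} G. Bellettini, L. Bertini, M. Mariani, M. Novaga, Convergence of the
one-dimensional Cahn--Hilliard equation, {\em SIAM J. Math. Anal.} 44 (2012),
3458--3480.

\bibitem{Br} H. Brezis, Monotonicity methods in Hilbert spaces and some
applications to nonlinear partial differential equations, {\em Contributions to
Nonlinear Functional Analysis}, Academic Press, 1971, 101--156.

\bibitem{BCH} D. Brochet, X. Chen, D. Hilhorst, Finite dimensional exponential
attractor for the phase field model, {\em Appl. Anal.} 49 (1993), 197--212.

\bibitem{Ca86} G. Caginalp, An analysis of a phase field model of a free boundary,
{\em Arch. Rational Mech. Anal.} 92 (1986), 205--245.

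\bibitem{Ca89} G. Caginalp, Stefan and Hele-Shaw type models as asymptotic limits
of the phase-field equations, {\em Phys. Rev. A} 39 (1989), 5887--5896.

\bibitem{CC} G. Caginalp, X. Chen, Convergence of the phase field model to its
sharp interface limits, {\em European J. Appl. Math.} 9 (1998), 417--445.

\bibitem{Ch} X. Chen, Global asymptotic limit of solutions of the Cahn--Hilliard
equation, {\em J. Differential Geom.} 44 (1996), 262--311.

\bibitem{Fi} A. Figalli, {\em The Monge--Amp\`ere Equation and Its Applications},
EMS, 2017.

\bibitem{Gui} C. Gui, Hamiltonian identities for elliptic partial differential
equations, {\em J. Funct. Anal.} 254 (2008), 904--933.

\bibitem{HNS} M. Had\v zi\'c, G. Navarro, S. Shkoller, Local well-posedness and
global stability of the two-phase Stefan problem, arXiv:1607.00681.

\bibitem{HS} M. Had\v zi\'c, S. Shkoller, Well-posedness for the classical Stefan
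problem and the zero surface tension limit, {\em Arch. Ration. Mech. Anal.} 223
(2017), 213--264.

\bibitem{Lu} S. Luckhaus, Solutions for the two-phase Stefan problem with the
Gibbs--Thomson law for the melting temperature, {\em European J. Appl. Math.} 1
(1990), 101--111.

\bibitem{PS} P. I. Plotnikov, V. N. Starovoitov, The Stefan problem with surface
tension as the limit of a phase field model, {\em Differential Equations} 29
(1993), 395--404.

\bibitem{RZ} V. Recupero, C. Zanini, Asymptotic analysis for the Stefan problem
with a doubly nonlinear phase relaxation, arXiv:2607.03369.

\bibitem{SS} E. Sandier, S. Serfaty, Gamma-convergence of gradient flows with
applications to Ginzburg--Landau, {\em Comm. Pure Appl. Math.} 57 (2004),
1627--1672.

\bibitem{Sc} R. Sch\"atzle, The quasistationary phase field equations with Neumann
boundary conditions, {\em J. Differential Equations} 162 (2000), 473--503.

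\bibitem{Se} D. Serre, Divergence-free positive symmetric tensors and fluid
dynamics, {\em Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 35 (2018), 1209--1234.

\bibitem{So} H. M. Soner, Convergence of the phase-field equations to the
Mullins--Sekerka problem with kinetic undercooling, {\em Arch. Rational Mech.
Anal.} 131 (1995), 139--197.

\bibitem{St} B. Stoth, A sharp interface limit of the phase field equations:
one-dimensional and axisymmetric, {\em European J. Appl. Math.} 7 (1996), 603--633.

\bibitem{Vi} A. Visintin, Stefan problem with phase relaxation, {\em IMA J. Appl.
Math.} 34 (1985), 225--245.

\end{thebibliography}
\end{document}
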